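\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Kronecker's and Newton's approaches to solving\\ without random choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\em 2020 Math. Subj. Class.: 14Q20, 68W30, 68Q25, 65H10, 11Y16}

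\section{Introduction}

Let $F:=(f_1,\ldots,f_n)$ be a sequence of polynomials in $\Z[X_1,\ldots,X_n]$ of degree at most $2$, with coefficients of absolute value at most $e^h$. A zero $\zeta\in\mathbb{C}^n$ of $F$ is \emph{smooth} if the Jacobian matrix $DF(\zeta)$ is invertible. Its coordinates are then algebraic, and we write $ht(\zeta)$ for the absolute logarithmic Weil height of $(1:\zeta)$. We study the following task: given $F$ and $H\in\mathbb{N}$, find all smooth zeros of height at most $H$.

The answer may take two forms. A \emph{Kronecker solution} of the set of conjugates of $\zeta$ consists of an integer linear form $u$ which separates them, the minimal polynomial $\chi\in\Z[T]$ of $u(\zeta)$, an integer $\rho\neq0$, and polynomials $v_j\in\Z[T]$ with $\rho\zeta_j=v_j(u(\zeta))$. A \emph{Newton solution} is an approximate zero in Smale's sense, that is, a point of $\Q[i]^n$ from which Newton's iteration converges quadratically to $\zeta$ from the first step.

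Castro, H\"agele, Morais and Pardo \cite{CHMP} treat this task in their theorem \emph{From Kronecker's solution to Newton's solution}, under three hypotheses:
\begin{enumerate}
\item for $i<n$, the ideal $(f_1,\ldots,f_i)$ is radical of codimension $i$;
\item $F$ has a finite number $D$ of complex zeros;
\item the zeros sought are rational over a fixed number field, and all such zeros are smooth.
\end{enumerate}
They obtain a \emph{probabilistic} Turing machine whose running time is polynomial in $n$, $h$, $H$, $D$ and $\delta(F):=\max_{i<n}\deg V(f_1,\ldots,f_i)$. We show that neither the random choices nor the three hypotheses are needed.

\begin{definition}
A common zero of $c$ polynomials is a \emph{regular point} if their Jacobian matrix has rank $c$ there. A \emph{regular component} is an irreducible component of the zero set which contains a regular point. We denote by $\delta_i$ the sum of the degrees of the regular components of $(f_1,\ldots,f_i)$, with $\delta_0:=1$, and we put $\delta^*(F):=\max\{\delta_0,\ldots,\delta_n\}$.
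\end{definition}

\begin{theorem}[Deterministic Kronecker and Newton solutions]\label{main}
There is a deterministic Turing machine with the following behaviour. Its input is an arbitrary system $F$ as above and an integer $H$. Its output describes a set of smooth zeros of $F$, closed under conjugation, which contains every smooth zero with $ht(\zeta)\le H$. Each conjugacy class in this set is given by a Kronecker solution in binary encoding, and each point by an approximate zero. The running time is polynomial in
$$n,\quad h,\quad H,\quad \delta^*(F).$$
\end{theorem}

Under i) and ii) we have $\delta^*(F)\le\max\{1,\delta(F),D\}$, so this contains the theorem of \cite{CHMP}. The machine is not given $\delta^*(F)$. The exponent of our polynomial is very large, and we claim no practical advantage over probabilistic solvers.

The material falls into three parts.
\begin{enumerate}
\item \emph{Kronecker's approach to solving.} Section~\ref{s:kron} reviews earlier work and states a deterministic solving theorem over prime fields. It is proved in Section~\ref{s:fibers}.
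\item \emph{Geometry of quadratic equations.} Sections~\ref{s:quad} and~\ref{s:witness} contain the two results which replace random choices. They bound the number of edge directions of an elimination polynomial, and they reduce the number of relevant parameters to $O(\log\delta^*)$.
\item \emph{Passage to Newton's solution.} Section~\ref{s:newton} deduces Theorem~\ref{main}. It also shows that removing $H$ from the running time would derandomize identity testing for all arithmetic circuits.
\end{enumerate}

\section{Kronecker's approach to solving}\label{s:kron}

A solver of Kronecker type adds the equations one at a time. It represents each intermediate variety by a \emph{lifting fiber}, a transversal linear section from which the variety can be recovered by Hensel's Lemma. The resulting complexity is polynomial in the degrees of the intermediate varieties \cite{GHMP}, which can be exponentially smaller than the B\'ezout number $2^n$. The method has been simplified and accelerated many times, notably in \cite{GLS,GM,HL,GHMPPP}. All these versions choose their linear sections at random. The deterministic bounds known to us for general systems, such as \cite{HaLa}, are polynomial in the B\'ezout number.

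There is an obstacle to fixing the sections in advance. Guo \cite{Guo} constructed families of subspaces which contain a member in general position to any variety of given degree, and Andrews and Garg \cite{AG} improved the construction. But Guo also proved that such families must in general have superpolynomial size when the degree is unbounded. We therefore use the fact that the equations are quadratic, and we search for the sections adaptively.

From now on $p$ is an odd prime and $\F$ is the algebraic closure of $\F_p$.

\begin{theorem}[Deterministic solving over prime fields]\label{modp}
There are an absolute constant $c_0$ and a deterministic algorithm with the following behaviour. Its input is an integer $\Delta\ge2$, a prime $p\ge(n\Delta)^{c_0}$, and a system $F$ of $n$ polynomials of degree at most $2$ in $\F_p[X_1,\ldots,X_n]$. If $\delta^*(F)\le\Delta$, it outputs all smooth zeros of $F$ in $\F^n$. Otherwise it reports that $\delta^*(F)>\Delta$. Its running time is polynomial in $n$, $\Delta$ and $p$.
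\end{theorem}

The algorithm is a local search. Each linear section receives an integer score which measures how close it is to being a lifting fiber. We construct a fixed list of polynomially many moves, and prove that some move increases the score of any section which is still degenerate.

We use the degree and the B\'ezout inequality of \cite{Heintz} throughout.

\section{Varieties defined by quadrics}\label{s:quad}

We call \emph{quadratic variety} any regular component of a system of polynomials of degree at most $2$. Nothing is assumed about the other components of that system. If $W\subseteq\F^N$ is a quadratic variety of dimension $m$, then $\widetilde W$ denotes the normalization of its projective closure. The degree of a divisor on $\widetilde W$ is its intersection number with $m-1$ hyperplanes.

Our first statement is proved by counting sections on a formal neighbourhood, a method due to Hartshorne \cite{Hart} and Bost \cite{Bost}.

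\begin{theorem}[Genus bound]\label{genus}
Let $W$ be a quadratic variety of dimension $m\ge1$ and degree $D<p$. If $m=1$, the genus $g$ of $\widetilde W$ satisfies
$$2g-2+2D\le D\log_2D.$$
For every $m$, the canonical divisors of $\widetilde W$ have degree at most $D\log_2D$.
\end{theorem}

Smooth complete intersections of quadrics attain equality in the first bound.

\begin{proof}
A general linear projection $\widetilde W\to\PP^m$ is finite of degree $D<p$, hence tamely ramified. The degree of its ramification divisor bounds that of a canonical divisor. By Abhyankar's Lemma, this degree is the total ramification over a general line. By Bertini's Theorem, the preimage of that line in $W$ is a quadratic variety of dimension $1$ and degree $D$. So we may assume $m=1$, and also $D\ge2$.

Put $c:=N-1$. After a general projective change of coordinates, write the coordinate functions of the curve as $(T,P)$ with $P=(P_1,\ldots,P_c)$. The map $T:\widetilde W\to\PP^1$ has degree $D$ and is unramified over $\infty$. The poles of $P$ are simple and lie over $\infty$. If $a_x$ is the ramification index at $x$, we must bound $R:=\sum_x(a_x-1)=2g-2+2D$.

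Since $p>D$, all but finitely many branches are smooth and are not flexes \cite{SV}. As $T$ is general, $a_x\le2$ on these branches, while on each remaining branch $a_x$ is the multiplicity of the branch. In both cases $P-P(x)$ vanishes at $x$ to order at least $a_x-1$.

\emph{A vector bundle.} Let $C'\to\PP^1$ be the Galois closure of $T$, of degree $n'$ and genus $g'$. Twists will refer to the pullback of $\OO_{\PP^1}(1)$. For each point $v\in C'$ above a ramified point $x$, choose $\sigma$ in the inertia group of $v$ with $\sigma P\neq P$. Write $\sigma P-P=\eps_ve_v$ with $e_v\in\OO_v^c$ primitive. The order of $\eps_v$ is at least $e(v|x)(a_x-1)$.

Regard $\OO_{C'}^c$ as the sheaf of linear forms in variables $\eta_1,\ldots,\eta_c$. Let $E$ be the subsheaf of forms whose value at $e_v$ is divisible by $\eps_v$ for every such $v$. Then
$$\deg E=-\mu n',\qquad \mu\ge R/D.$$
Let $G$ be a nonzero polynomial of degree at most $d$ in $N$ variables. Let $G_k$ be the lowest homogeneous part of $G(T,P+\eta)$, where $k$ is its degree in $\eta$. We claim that $G_k$ is a section of $(\Sym^kE)(d-k)$.

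The bound on the poles is clear. At $v$, take integral coordinates with $e_v=(1,0,\ldots,0)$. Applying $\sigma$ shows that $G(T,P+\eta)$ vanishes to order $k$ at $\eps_ve_v$ as well as at $0$. Hence the coefficient of a monomial of degree $j\le k$ in $\eta_2,\ldots,\eta_c$ is divisible by $(\eta_1(\eta_1-\eps_v))^{k-j}$ in $\OO_v[\eta_1]$. So $G_k$ is a form over $\OO_v$ in $\eps_v\eta_1,\eta_2,\ldots,\eta_c$, as claimed.

In particular, the $c$ equations of $W$ give sections of $E(1)$ which generate it generically.

\emph{A filtration.} Let $q$ be a power of $p$. Pull $E$ back to the curve $C''$ with function field $\F(C')^{1/q}$, which has genus $g'$ and degree $M:=qn'$ over $\PP^1$. Choose a line subbundle $L_1$ of maximal degree, then a line subbundle $L_2$ of maximal degree in the quotient, and so on.

By Riemann--Roch, a bundle of rank $2$ and degree $e$ has a line subbundle of degree at least $e/2-g'$. Hence $\deg L_{i+1}\le\deg L_i+2g'$. Moreover $\deg L_1\le0$ because $E\subseteq\OO^c$, and $\deg L_c\ge-M$ because $E(1)$ is generically generated. Writing $\deg L_i=-x_iM$, we obtain
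$$\sum_i x_i=\mu,\qquad -\frac{2cg'}{M}\le x_i\le1+\frac{2cg'}{M}.$$

\emph{The count.} Take $q$ large, so that all $x_i>-1$. Filter the polynomials of degree at most $d$ by the order $k$. The graded pieces are spaces $S_k$ of forms $G_k$ with coefficients in $\F(W)$, and $\sum_k\dim S_k=\binom{d+N}{N}$. Fix a basis of $\F(C'')$ over $\F(W)$ consisting of sections of some $\OO(d_0)$. Multiplying $S_k$ by this basis gives
$$\frac MD\dim S_k\le h^0\big(C'',(\Sym^kE)(d+d_0-k)\big)\le\sum_{|\alpha|=k}\max\Big\{0,\,1+M\Big(d+d_0-\sum_i\alpha_i(1+x_i)\Big)\Big\}.$$
Sum over $k$ and let $d\to\infty$. The left side is asymptotic to $Md^N/(N!\,D)$ and the right side to $Md^N/(N!\prod_i(1+x_i))$. Thus $\prod_i(1+x_i)\le D$. Finally let $q\to\infty$. Since $1+x\ge2^x$ on $[0,1]$, we get $2^\mu\le D$, whence $R\le D\log_2D$.
\end{proof}

Over $\mathbb{C}$, the vertices of a Newton polytope give independent cycles in the complement of the hypersurface \cite{MY}. The next proof adapts this idea to edges and to characteristic $p$. It uses the Cartier operator to lower pole orders, as in the geometric proof of Christol's Theorem \cite{Bridy}.

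\begin{theorem}[Edge directions]\label{edges}
Let $W$ be a quadratic variety of dimension $m\ge1$ and degree $D$, with $p>2D^2$. Let $z_0,\ldots,z_m$ be affine linear functions on $W$ of transcendence degree $m$, and let $P$ be the irreducible polynomial relating them. Then the edges of the Newton polytope of $P$ have at most $16(m+1)8^mD^3$ distinct directions.
\end{theorem}

\begin{proof}
We have $\deg P\le D$, so each direction is represented by some $e\in\Z^{m+1}$ with all $|e_j|\le D$. By symmetry it suffices to show that at most $16\cdot8^mD^3$ directions have $e_0\neq0$.

If there is such a direction, then $z_0\neq0$ and $K:=\F(W)$ has degree at most $D<p$ over $\F(z_1,\ldots,z_m)$. Every $\psi\in K$ then has a unique expansion $\psi=\sum_a\psi_a^p\,z_1^{a_1}\cdots z_m^{a_m}$ with $0\le a_j<p$. Put
$$\omega:=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_m}{z_m},\qquad u_j:=\frac{z_j}{z_0}\frac{\partial z_0}{\partial z_j},\qquad \mathcal C\psi:=\psi_0 .$$
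The map $\psi\omega\mapsto(\mathcal C\psi)\omega$ is the Cartier operator. Along any prime divisor of $\widetilde W$, it takes a pole of order at most $t\ge0$ to a pole of order at most $\lceil t/p\rceil$.

\emph{Valuations.} For an edge of direction $e$ with $e_0\neq0$, choose $w$ in the relative interior of its inner normal cone, with $w_1,\ldots,w_m$ linearly independent over $\Q$. The Newton polygon of $P$ in the variable $z_0$ provides a valuation $\nu_e$ of $K$ with $\nu_e(z_j)=w_j$ for $0\le j\le m$. Its residue field is $\F$. Its value group $\Gamma$ contains $\sum_{j\ge1}\Z w_j$ with index less than $p$.

Consequently the terms of the expansion of $\psi$ have distinct values, even modulo $p\Gamma$. This has two consequences. First, if $\psi$ is $\nu_e$-integral with residue in $\F_p$, then $\mathcal C\psi$ is $\nu_e$-integral with the same residue. Second, $u_j$ is $\nu_e$-integral with residue $a_j$, where $a$ indexes the dominant term of $z_0$. From $e\cdot w=0$ we get $a_j\equiv-e_j/e_0\pmod p$.

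As $p>2D^2$, distinct directions give distinct residues of $(u_1,\ldots,u_m)$. So there are $\psi_e\in\F_p[u_1,\ldots,u_m]$ with residue $1$ at $\nu_e$ and residue $0$ at the valuations chosen for the other directions. For every $t$, the functions $\mathcal C^t\psi_e$ have these same residues, and are therefore linearly independent.

\emph{Poles.} Let $S_0$ be the reduced divisor of all zeros and poles of $z_0,\ldots,z_m$. It has degree at most $(m+2)D$, and $\dv\omega+S_0\ge0$. Let $S$ be the reduced union of $S_0$ and the zeros of $\omega$, and put $A:=\dv\omega+S$. Then $0\le A\le2(\dv\omega+S_0)$, so Theorem~\ref{genus} gives
$$\beta:=\lfloor\deg A/D\rfloor\le2\log_2D+2m+4.$$
The forms $u_j\omega$ are exterior products of logarithmic differentials of the $z_i$. Hence the $u_j$ are regular outside $S$. For large $t$, all the $\mathcal C^t\psi_e$ therefore lie in $H^0(\widetilde W,\OO(A))$.

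Take a general fiber of a general linear projection $\widetilde W\to\PP^m$. A nonzero section of $\OO(A)$ cannot vanish to order $\beta+1$ at all $D$ points of this fiber. Otherwise its norm would define a divisor of degree $\deg A$ on $\PP^m$ with a point of multiplicity greater than $\deg A$. Thus
$$h^0(\widetilde W,\OO(A))\le D\binom{\beta+m}{m}\le D\,2^{\beta+m}\le16\cdot8^mD^3.\qedhere$$
\end{proof}

Theorem~\ref{edges} gives a polynomial bound only if $m=O(\log D)$. To reach this dimension we shall move along lines. The second half of the next proof is the tangent space argument used for slice rank in \cite{AKZ,CM}.

\begin{lemma}[Lines]\label{lines}
Let $W$ be a quadratic variety of degree $D$ over an algebraically closed field of odd characteristic, and let $z\in W$ be a regular point. There is a cone $C\subseteq T_zW$, defined by at most $2\log_2D$ linear or quadratic forms, such that $z+C\subseteq W$.
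\end{lemma}

\begin{proof}
Move $z$ to the origin and write the equations as $\ell_i+Q_i$, with $\ell_i$ linear and $Q_i$ quadratic. Put $T:=T_zW$, and let $C_0$ be the zero set of the $Q_i$ in $T$. The lines of $C_0$ satisfy the equations and pass through a regular point of $W$. Hence they lie in $W$.

Let $k$ be the codimension of $C_0$ in $T$. Choose a subspace $T'\subseteq T$ of dimension $k$ meeting $C_0$ only at $0$. After recombining the equations, $Q_1,\ldots,Q_k$ have no nonzero common zero on $T'$. Cut $W$ transversally by a linear space so as to obtain a smooth germ with tangent space $T'$. On this germ, the initial forms of $\ell_1,\ldots,\ell_k$ are $-Q_1,\ldots,-Q_k$, which form a regular sequence. So a linear section of $W$ has an isolated point of multiplicity $2^k$, and $2^k\le D$.

Let $v$ be a general point of a component of $C_0$ of codimension $k$, and let $U$ be the tangent space of this component at $v$. Write $B_\lambda$ for the polar form of $\sum\lambda_iQ_i$ on $T$. Every $B_\lambda(v,\cdot)$ vanishes on $U$. Hence the $\lambda$ with $B_\lambda(v,\cdot)=0$ form a subspace of codimension at most $k$.

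As $v$ is general, any such $\lambda$ extends to a local regular family $\lambda(v')$ on the component with $B_{\lambda(v')}(v',\cdot)=0$. Differentiating along $u\in U$ gives $B_\lambda(u,\cdot)+B_{\lambda'}(v,\cdot)=0$, so $B_\lambda$ vanishes on $U\times U$. The restrictions $Q_i|_U$ thus span a space of dimension at most $k$, and $C:=U\cap C_0$ has the required form.
\end{proof}

\section{A witness theorem for few quadratic equations}\label{s:witness}

We now replace the $r$ unknowns of a system of $k$ quadratic equations by $O(k)$ unknowns, without losing solvability near the origin. The construction combines the rank condenser of Gabizon and Raz \cite{GR} with the diagonal rank codes of Roth \cite{Roth} (see also \cite{FS}).

Put $s:=2k+2$, $l:=3k+2$, $m:=10l$ and $\mathcal T:=\{1,\ldots,rl^4+1\}$. Assume $p>\max\{2^k,rl^4+1\}$.

Let $R_t$ be the $l^2\times r$ matrix with entries $t^{ab}$. Given a subspace of dimension $d\le l^2$ over any extension of $\F_p$, some $R_t$ with $t\in\mathcal T$ is injective on it. Indeed, take a basis whose last nonzero coordinates are in positions $b_1<\cdots<b_d$, and apply the first $d$ rows of $R_t$. By the rearrangement inequality, the determinant has degree exactly $\sum_a ab_a\le rl^4$ in $t$.

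Regard a vector $\xi$ of length $l^2$ as a list of polynomials $\xi_0,\ldots,\xi_{l-1}$ of degree less than $l$. Let $B(\xi)$ be the $2l\times3l$ matrix with entry $\xi_d(a)$ in position $(a,a+d)$ and zeros elsewhere. If $\xi\neq0$, its first nonzero diagonal has more than $l$ nonzero entries, so $B(\xi)$ has rank greater than $l$.

For a row vector $\tau$ of length $2l$, let $A(t,\tau)$ be the $3l\times r$ matrix of the map $x\mapsto\tau B(R_tx)$. For $t_1,t_2\in\mathcal T$ define a homogeneous quadratic map
$$G_{t_1,t_2}:\F^m\to\F^r,\qquad(\tau_1,\tau_2,y_1,y_2)\mapsto A(t_1,\tau_1)^Ty_1+A(t_2,\tau_2)^Ty_2.$$

In a valued field, we call the elements of the valuation ring \emph{integral} and those of its maximal ideal \emph{small}. A bar denotes reduction.

\begin{theorem}[Witness Theorem for quadrics]\label{witness}
Let $g_1,\ldots,g_k\in\F[[\eps]][x_1,\ldots,x_r]$ have degree at most $2$ and a small common zero in $\F[[\eps]]^r$. Then, for some $t_1,t_2\in\mathcal T$, the polynomials $g_i\circ G_{t_1,t_2}$ have a common zero $(\tau_1,\tau_2,y_1,y_2)$ in a valued extension of $\F((\eps))$ such that:
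\begin{itemize}
\item $y_1$ and $y_2$ are small;
\item the coordinates of $\tau_1,\tau_2$ are integral, with residues algebraically independent over $\F$.
\end{itemize}
\end{theorem}

We need some notation. For a matrix $S$ over a valued field, let $I(S)$ be the space of reductions of those vectors $Sx$ for which both $x$ and $Sx$ are integral. Its dimension is the number of diagonal entries of the Smith form of $S$ which are not small. Thus $I(S)$ commutes with extensions of valued fields, and $\dim I(S^T)=\dim I(S)$. For integral matrices $A$ and $Z$ we have
$$\bar A\,I(S)\subseteq I(AS),\qquad I(SZ)\subseteq I(S).$$
Deleting a column lowers $\dim I(S)$ by at most one. Indeed, given two integral combinations of the columns, an integral multiple of one cancels that column from the other.

\begin{lemma}\label{evasive}
Let $S_1,\ldots,S_k$ be matrices of equal size, with $r$ rows, over a valued field $K_0\supseteq\F$ with residue field $\kappa_0$. There is $t\in\mathcal T$ with the following property. In any valued extension of $K_0$, let $\tau$ be integral with residues algebraically independent over $\kappa_0$, and let $\lambda_1,\ldots,\lambda_k$ be arbitrary. Put $S_\lambda:=\sum\lambda_iS_i$. Then $A(t,\bar\tau)$ has rank at least $\min\{s,\dim I(S_\lambda)\}$ on $I(S_\lambda)$.
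\end{lemma}

\begin{proof}
Let $Z$ be a matrix of new indeterminates with $s$ columns, adjoined with the Gauss valuation. The columns of $S_1Z,\ldots,S_kZ$ span a space over $K_0(Z)$ whose reduction $U$ has dimension at most $ks\le l^2$. Choose $t$ so that $R_t$ is injective on $U$.

Now let $\tau$ and $\lambda$ be given, and adjoin $Z$ in the same way to the field containing them. Put $j:=\min\{s,\dim I(S_\lambda)\}$. The Smith form shows that $\dim I(S_\lambda Z)=j$. This space lies in $I(S_\lambda)\cap U$, so $R_t$ has rank at least $j$ on $I(S_\lambda)$.

The residue field $\kappa_1$ of $K_0(\lambda)$ has transcendence degree at most $k$ over $\kappa_0$. Choose a $j$-dimensional subspace of $R_tI(S_\lambda)$ defined over $\kappa_1$. Suppose that $\bar\tau B(\xi)=0$ for some $\xi\neq0$ in it. The field $\kappa_1(\xi)$ has transcendence degree at most $k+s=l$ over $\kappa_0$. Over this field, $\bar\tau$ satisfies $l+1$ independent linear equations. So $\bar\tau$ has transcendence degree at most $2l-1$ over $\kappa_0$, a contradiction.
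\end{proof}

\begin{proof}[Proof of Theorem~\ref{witness}]
Write $\nabla g_i(x)=Q_ix+a_i$ with $Q_i$ symmetric, and put $S_i:=(Q_i\,|\,a_i)$. Let $\tau_1,\tau_2$ be indeterminates, $\kappa$ the algebraic closure of $\F(\tau_1,\tau_2)$, and $K:=\kappa((\eps))$.

Apply Lemma~\ref{evasive} to the $S_i$ over $\F((\eps))$ to get $t_1$, and put $A_1:=A(t_1,\tau_1)$. Apply it to the $Q_iA_1^T$ over $\F((\eps))(\tau_1)$ to get $t_2$, and put $A_2:=A(t_2,\tau_2)$. Let $\Lambda\subseteq\kappa^r$ be spanned by the rows of $A_1$ and $A_2$. It suffices to find a small common zero of the $g_i$ in $\Lambda$ over a valued extension of $K$. Small $y_1,y_2$ are then obtained by linear algebra over $\kappa$.

Choose a flag $\Lambda=\Lambda_d\subset\cdots\subset\Lambda_r=\kappa^r$ with $\dim\Lambda_j=j$, and fix $N\ge1$. Let $\mathcal G_j$ be the closure, over $\kappa[[\eps]]$, of the graph over $K$
$$\{(x,\sigma):\ x\in\Lambda_j,\ \ g_i(x)=\eps^N\sigma_i\ \ (1\le i\le k)\}.$$
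This is an integral scheme, and the components of its special fiber have dimension $j$.

\smallskip
\emph{Claim.} Let $j>d$, and let $\ell$ be a $\kappa$-linear form on $\Lambda_j$ with kernel $\Lambda_{j-1}$. Then $\ell$ vanishes on no component of the special fiber of $\mathcal G_j$.

\smallskip
Suppose that it vanishes on one. Give $K':=K(\Lambda_j)$ a discrete valuation centered on this component. Then $x$ and $\sigma$ are integral and $\ell(x)$ is small. Moreover, $j$ of the coordinates of $(x,\sigma)$, say $z_1,\ldots,z_j$, have residues algebraically independent over $\kappa$.

The graph has degree at most $2^k$, so $[K':K(z)]\le2^k<p$. The completion of $K'$ is therefore obtained from that of $K(z)$ by an unramified extension, followed by adjoining a root of order prime to $p$ of a unit multiple of $\eps$. It follows that the $K$-derivations $\partial/\partial z_a$ map small elements to small elements.

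In the identity $d\ell=\sum_a(\partial\ell/\partial z_a)\,dz_a$, collect the terms in which $z_a$ is some $\sigma_i=\eps^{-N}g_i(x)$. We obtain $\lambda\in K'^k$ such that the linear form
$$\xi:=Q_\lambda x+a_\lambda$$
differs from $\ell$ on $\Lambda_j$ by a small form. Thus $\xi$ is not small, while $A_1\xi$ is small because $\Lambda\subseteq\ker\ell$. After multiplying $\lambda$ by an integral scalar, $\xi$ is integral with $\bar\xi\neq0$, and $A_1\xi$ is still small.

So $A_1$ is not injective on $I(S_\lambda)$. By the choice of $t_1$, it must have rank at least $s$ there. Hence $\dim I(A_1S_\lambda)\ge s$. Deleting a column and transposing gives $\dim I(Q_\lambda A_1^T)\ge s-1$. By the choice of $t_2$ and another transposition,
$$\dim I(A_1Q_\lambda A_2^T)\ge s-1=2k+1.$$
Thus the Smith form of $A_1Q_\lambda|_{\Lambda_j}$ over $K(\lambda)$ has at least $2k+1$ entries which are not small. Since $A_1(Q_\lambda x+a_\lambda)$ is small, $\bar x$ satisfies $2k+1$ independent affine equations on $\Lambda_j$ over the residue field of $K(\lambda)$. The transcendence degree of $\bar x$ over $\kappa$ is then at most $k+j-(2k+1)$. That of $(\bar x,\bar\sigma)$ is at most $j-1$. This contradiction proves the Claim.

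\smallskip
By hypothesis, the origin of the special fiber lies on $\mathcal G_r$. If it lies on $\mathcal G_j$ with $j>d$, take a component of the divisor $\ell=0$ through it. By the Claim this component is not contained in the special fiber, so it lies in $\mathcal G_{j-1}$. Hence the origin lies on $\mathcal G_d$, for every $N$.

Let $\mathcal R$ be the local ring of $\kappa[[\eps]][\Lambda]$ at the origin of the special fiber. Suppose that $\eps^{N-1}\in(g_1,\ldots,g_k)\mathcal R$ for some $N$. Then $\eps^N$ divides $\eps^{N-1}$ in the local domain of $\mathcal G_d$ at the origin, which is absurd. So some prime of $\mathcal R$ contains all the $g_i$ but not $\eps$. A valuation ring dominating the quotient by this prime contains the required zero.
\end{proof}

\section{Computation of lifting fibers}\label{s:fibers}

We now prove Theorem~\ref{modp}. Homogenize the $f_i$ to quadratic forms in $X_0,\ldots,X_n$. Let $\VV_i\subseteq\F^{n+1}$ be the union of the regular components of $(f_1,\ldots,f_i)$ which are not contained in $X_0=0$. If nonempty, it is a cone of dimension $n+1-i$ and degree $\delta_i$.

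\begin{definition}
Let $\XX$ be a union of components of $\VV_i$, defined over $\F_p$. A \emph{lifting fiber} of $\XX$ is a linear subspace $L$ of dimension $i+1$, defined over $\F_p$, such that:
\begin{itemize}
\item $L\cap\XX$ is a finite union of lines;
\item at each nonzero point of $L\cap\XX$ we have $X_0\neq0$, and $df_1,\ldots,df_i$ are linearly independent on $L$.
\end{itemize}
It is stored together with the points of $L\cap\XX$ at which $X_0=1$.
\end{definition}

By B\'ezout's Theorem, the number of these points is $\deg\XX$.

Suppose that $i<n$, that $\delta_0,\ldots,\delta_i\le\Delta$, and that a lifting fiber $L$ of a nonempty $\XX$ is given. Put $r:=n-i$, and let $\pi:\F^{n+1}\to\F^r$ be a linear map over $\F_p$ with kernel $L$. Let $\varphi$ be one of the following:
\begin{itemize}
\item $\varphi=X_0-1$;
\item $\varphi=f_{i+1}$, provided that this form vanishes at none of the stored points.
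\end{itemize}
In both cases $(\pi,\varphi):\XX\to\F^{r+1}$ is finite. Hence $Y:=\XX\cap\{\varphi=0\}$ has pure dimension $r$ and degree at most $2\Delta$, and $\pi$ is finite on $Y$. We write $Y_b$ for its fiber over $b$.

For $q\in Y$, let $\rho(q)$ be the largest $j$ such that the first $j$ forms of the list $df_1,\ldots,df_i,d\varphi$, taken at $q$, are independent on $L$. Define
$$\wt(q):=1+\rho(q)+[X_0(q)\neq0]+[f_{i+1}(q)\neq0],\qquad \Phi(b):=\sum_{q\in Y_b}\wt(q),$$
where a bracket is $1$ if its condition holds and $0$ otherwise. No summand of $\wt$ increases under specialization, and $\Phi\le2\Delta(n+3)$.

A component of $Y$ is \emph{relevant} if it is a regular component of $(f_1,\ldots,f_i,\varphi)$ not contained in $X_0=0$. As $p>2\Delta$, the map $\pi$ is separable on it, so $\rho=i+1$ at its general point. We call $b$ \emph{good} if, for every relevant component $Y'$, all points of $Y'\cap Y_b$ have the weight of the general point of $Y'$.

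\begin{proposition}[Ascent]\label{ascent}
If $c_0$ is large enough, one can compute from $n,r,\Delta,p$, in polynomial time, a set $\mathcal S\subseteq\F_p^r$ of size $(n\Delta)^{O(1)}$ with the following property. Whenever $b\in\F_p^r$ is not good, there is $b'\in b+\mathcal S$ with $\Phi(b')>\Phi(b)$.
\end{proposition}

\begin{proof}
Use the maps $G_{t_1,t_2}:\F^m\to\F^r$ of Section~\ref{s:witness} with $k:=\lfloor2\log_2(2\Delta^2)\rfloor+1$, so that $m=O(\log\Delta)$. Put
$$D:=2^{m+2}\Delta^2,\qquad M:=16(m+2)8^{m+1}D^3.$$
Let $\varpi$ be the least prime exceeding $mM+1$, and put $D':=4\Delta\varpi$. Following Klivans and Spielman \cite{KS}, for $1\le a<\varpi$ let $w_j(a)\in\{1,\ldots,\varpi-1\}$ be the residue of $a^j$ modulo $\varpi$. The set $\mathcal S$ consists of the points
$$G_{t_1,t_2}\big(T^{w_1(a)},\ldots,T^{w_m(a)}\big),\qquad t_1,t_2\in\mathcal T,\quad1\le a<\varpi,\quad1\le T\le(n+4)D'^2.$$
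All these parameters are $(n\Delta)^{O(1)}$. We choose $c_0$ so that $p$ exceeds $2^k$, $nl^4+1$, $2D^2$ and $(n+4)D'^2$.

Let $Y'$ be a relevant component, and let $q\in Y'\cap Y_b$ have smaller weight than its general point.

\smallskip
\emph{Step 1: a function which detects the defect.} We construct a rational function $g$, regular at $q$ and not identically zero on $Y'$. Wherever it is defined and nonzero, one fixed summand of $\wt$ will be larger than at $q$.

If one of the two brackets is deficient at $q$, take $g:=X_0$ or $g:=f_{i+1}$. In this case the vector $v$ below is omitted.

Otherwise $\rho(q)=j-1\le i$. Let $\psi$ be the $j$-th member of the list $f_1,\ldots,f_i,\varphi$. Choose $L'\subset L$ of dimension $j-1$ on which $df_1,\ldots,df_{j-1}$ are independent at $q$. Choose $e\in L$ such that $df_1,\ldots,df_{j-1},d\psi$ are independent on $L'+\F e$ at the general point of $Y'$. For $x$ near $q$, let $v(x)$ be the unique solution in $e+L'$ of
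\begin{equation}\label{tangent}
df_1(x)v=\cdots=df_{j-1}(x)v=0,
\end{equation}
and put $g:=d\psi(x)v$. This is a polynomial of degree at most $2$ in $(x,v)$.

Let $W$ be the closure of the graph of $v$ over $Y'$. It is a quadratic variety, and we claim that
$$\deg W\le\delta_{j-1}\deg Y'\le2\Delta^2.$$
A general linear section of $W$ of dimension zero consists of $\deg W$ smooth solutions of a square system which includes \eqref{tangent}. Replace each $df_a(x)v$ by $(f_a(x+tv)-f_a(x))/t$. By Hensel's Lemma the solutions persist over $\F[[t]]$. The pairs $(x,x+tv)$ are then distinct isolated points of a linear section of $Y'\times\VV_{j-1}$, which proves the claim. In the same way, the graph of $v$ over any component of $\XX$ through $q$ has degree at most $\Delta^2$.

\smallskip
\emph{Step 2: reduction to $m$ parameters.} We show that, for some $G=G_{t_1,t_2}$, the variety
$$Y^G:=\{(u,x)\in\F^m\times Y:\ \pi(x)=b+G(u)\}$$
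has a component $E$ through $(0,q)$ on which $g$ is not identically zero.

Put $z_0:=(q,v(q))\in W$. Choose an arc $z\in W(\F[[\eps]])$ with center $z_0$, such that at its generic point $W$ is regular, $\pi$ is \'etale, and $g\neq0$. Take the cone $C\subseteq T_zW$ of Lemma~\ref{lines}, and add to its equations the equation $g(z+\eta)=g(z)$. We obtain at most $k$ equations of degree at most $2$ in $\eta\in T_zW$. After a finite extension and a change of uniformizer, they are defined over $\F((\eps))$.

Use $\pi(z+\eta)-b$ as affine coordinates on $T_zW$, and clear denominators. In these coordinates the solution $\eta=0$ is small. Theorem~\ref{witness} gives $G$, a point $u=(\tau,y)$ and a vector $\eta\in C$ with
$$\pi(z+\eta)=b+G(u),\qquad g(z+\eta)=g(z)\neq0.$$
As $y$ is small, so is $\pi(\eta)$. In fact $\eta$ itself is small. Otherwise an integral multiple of $\eta$ would have a nonzero reduction killed by $\pi$. The line through $z$ with direction $\eta$ lies in $W$, so its reduction would be a line through $z_0$ in a fiber of $\pi|_W$. But $z_0$ is isolated in its fiber.

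Thus $z+\eta=(x,v(x))$ reduces to $z_0$. The Zariski closure over $\F$ of the point $(u,x)$ lies in $Y^G$ and contains its reduction $((\bar\tau,0),q)$. Since $\bar\tau$ is generic, it contains $(0,q)$. Let $E$ be a component of $Y^G$ containing this closure. It has dimension $m$ and is finite over $\F^m$.

\smallskip
\emph{Step 3: reduction to one parameter.} Define $\XX^G$ in the same way as $Y^G$, and let $Z$ be a component of it containing $E$. Counting equations gives $\dim Z\ge m+1$. The map $(u,\varphi):Z\to\F^{m+1}$ is finite, so it is surjective and $\dim Z=m+1$.

In particular $Z$ contains a curve in a fiber of $\pi|_\XX$. The points at infinity of such a curve are lines of $L\cap\XX$. Hence $df_1,\ldots,df_i$ are independent on $L$ at its general point, and $Z$ is a quadratic variety.

Adjoin $v$, $\varphi$ and $g$ to $Z$ as new coordinates. The result is again a quadratic variety. Its degree is at most $\Delta^2\cdot2^m\cdot4=D$, by Step 1 and because the graph of $G$ has degree at most $2^m$. Let $P(u,\varphi,g)$ be the irreducible relation on it. By Theorem~\ref{edges}, its Newton polytope has at most $M$ edge directions.

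Since $u$ and $\varphi$ are algebraically independent on $Z$, the polynomial $P$ is not divisible by $\varphi$. Write
$$P(u,0,g)=g^\alpha\big(\Theta(u)+g\,\Theta_1(u,g)\big),\qquad\Theta\neq0.$$
The second factor vanishes on $E$. Hence $g\neq0$ at every point of $E$ where $g$ is regular and $\Theta(u)\neq0$.

The Newton polytope of $\Theta$ is a face of that of $P$. Each of its edge vectors has entries of absolute value at most $D<\varpi$, so it is orthogonal to $w(a)$ for at most $m$ values of $a$. Choose $w=w(a)$ orthogonal to no edge. Then $\Theta$ has a unique monomial of least $w$-weight, and $\Theta(T^w)\neq0$.

The set $\{(T,x):(T^w,x)\in E\}$ is finite over the $T$-line, and all its components have dimension at least $1$. So it contains an irreducible curve through $(0,q)$ which dominates the $T$-line. On this curve $g$ is not identically zero.

\smallskip
\emph{Step 4: choice of $T$.} The set $\Gamma:=\{(T,x):x\in Y,\ \pi(x)=b+G(T^w)\}$ is a curve of pure dimension $1$ and degree at most $D'$, finite over the $T$-line. Denote its components by $\Gamma_\beta$, their degrees over that line by $d_\beta$, and the weights of their general points by $\wt_\beta$.

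Each $\Gamma_\beta$ has at most $d_\beta$ points over $T=0$, all of weight at most $\wt_\beta$. On the component found in Step 3, the weight of $q$ is strictly less than $\wt_\beta$. Hence
$$\Phi(b)<\sum_\beta d_\beta\wt_\beta.$$
The discriminant of a separating linear form shows that the fiber of $\Gamma$ has $\sum d_\beta$ points for all but $D'^2$ values of $T$. On each component, the weight can drop only at the zeros of one nonvanishing minor of degree at most $n$, or at isolated zeros of $X_0$ or $f_{i+1}$. This excludes at most $(n+3)D'$ further values. For some $T\le(n+4)D'^2$ we therefore have $\Phi(b+G(T^w))=\sum d_\beta\wt_\beta>\Phi(b)$.
\end{proof}

The score is evaluated by the usual lifting and intersection steps (cf.~\cite{GLS}). We must check that they apply to degenerate fibers.

\begin{lemma}\label{evaluate}
For every $b\in\F_p^r$, the set $Y_b$, and hence $\Phi(b)$, can be computed deterministically in time polynomial in $n$, $\Delta$ and $p$.
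\end{lemma}

\begin{proof}
The map $(X_0,\pi):\XX\to\F^{r+1}$ is finite of degree $d:=\deg\XX\le\Delta$. Let $u$ be a linear or quadratic form over $\F_p$, and let $\chi_u$ be its characteristic polynomial for this map. The coefficients of $\chi_u$ are forms of known degrees, at most $2d$. Its roots at any point are exactly the values of $u$ on the fiber.

Newton's iteration lifts the stored points to power series $q_1(T),\ldots,q_d(T)$ on $\XX$ with $X_0=1$ and $\pi=Tb$. Then $\chi_u(1,Tb;U)=\prod_a(U-u(q_a(T)))$, and precision $T^{2d+1}$ suffices. The product is computed by taking a norm for each Frobenius orbit. Homogeneity gives $\chi_u(X_0,b;U)$.

On $Y_b$, the coordinate $X_0$ equals $1$ if $\varphi=X_0-1$. If $\varphi=f_{i+1}$, it is a root of $\chi_\varphi(X_0,b;0)$, a polynomial of degree exactly $2d$. For each such value of $X_0$, we recover the fiber one coordinate at a time. Extend every partial point by the roots of $\chi_{X_j}$. Keep $(x_1,\ldots,x_j)$ if, for all $t=0,\ldots,nd$, the form $u=\sum_{a\le j}t^aX_a$ takes at it a value which is a root of $\chi_u$.

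A candidate which passes agrees with a single point of the fiber for more than $n$ values of $t$, and so is a projection of that point. Finally retain the points with $\varphi=0$. All fields involved have degree $\Delta^{O(1)}$ over $\F_p$, and Berlekamp's algorithm finds the roots deterministically within the stated time.
\end{proof}

Starting from $b=0$, apply moves from $\mathcal S$ as long as one of them increases $\Phi$. By Proposition~\ref{ascent} and Lemma~\ref{evaluate}, this finds a good $b$ in polynomial time.

\begin{proof}[Proof of Theorem~\ref{modp}]
The line through $(1,0,\ldots,0)$ is a lifting fiber of $\VV_0$. Given a lifting fiber of $\VV_i$, we perform two searches.

First take $\XX=\VV_i$ and $\varphi=X_0-1$. All components of $Y$ are relevant. For a good $b$, every point of $Y_b$ has $\rho=i+1$, so $\{x:\pi(x)=X_0(x)\,b\}$ is again a lifting fiber of $\VV_i$. Its stored points are those of $Y_b$. The form $f_{i+1}$ vanishes at one of them only if it vanishes on the whole component through it. Discarding these points gives a lifting fiber of the union $\XX$ of the components on which $f_{i+1}$ is not identically zero.

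Next use this new lifting fiber, with its own projection $\pi$, and take $\varphi=f_{i+1}$. The relevant components of $Y$ are exactly the components of $\VV_{i+1}$. For a good $b$, the points of $Y_b$ with $X_0\neq0$ and $\rho=i+1$ are exactly those on $\VV_{i+1}$. If there are any, then $b\neq0$ and $\pi^{-1}(\F b)$ is a lifting fiber of $\VV_{i+1}$, whose lines are spanned by these points.

If no points remain after either search, then $\VV_{i+1},\ldots,\VV_n$ are empty and $F$ has no smooth zero. Otherwise we have computed $\delta_{i+1}$, and we stop with a report if it exceeds $\Delta$. The stored points for $\VV_n$ are the smooth zeros of $F$.
\end{proof}

\section{Application: From Kronecker's solution to Newton's solution}\label{s:newton}

We return to a system $F$ over $\Z$. The intermediate varieties may have exponentially large height and bad reduction at all small primes. This does no harm, for two reasons.

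First, $\delta^*(F\bmod p)\le\delta^*(F)$ for every $p$. Indeed, cut the regular components of $(f_1,\ldots,f_i)$ modulo $p$ by a general linear space of complementary dimension. By Hensel's Lemma, the intersection points lift to distinct isolated points of a linear section of the regular components in characteristic zero.

Second, a smooth zero of small height stays smooth modulo most primes, whatever its degree. We call an embedding $\sigma:\Q(\zeta)\to\overline{\Q}_p$ \emph{good} if $\sigma\zeta$ is integral and $\det DF(\sigma\zeta)$ is a unit.

\begin{lemma}\label{primes}
Let $\zeta$ be a smooth zero with $ht(\zeta)\le H$, and put $B:=(2n+1)H+n(h+2\log(n+2))$. For all but at most $4B$ odd primes $p$, at least half of the embeddings of $\Q(\zeta)$ into $\overline{\Q}_p$ are good.
\end{lemma}

\begin{proof}
The polynomial $J:=\det DF$ has degree at most $n$. The sum of the absolute values of its coefficients is at most $n!\,((n+2)e^h)^n$. Put
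$$N_\sigma:=\max\{1,|\sigma\zeta_1|,\ldots,|\sigma\zeta_n|\},\qquad\lambda_\sigma:=N_\sigma^{n+1}/|J(\sigma\zeta)|.$$
Then $\lambda_\sigma\ge1$, with equality exactly when $\sigma$ is good. By the product formula, the averages of $\log\lambda_\sigma$ over $\sigma$, summed over all $p$, total at most $B$. It thus suffices to show that $\lambda_\sigma\ge\sqrt p$ whenever $\sigma$ is not good.

This is clear if $\Q_p(\sigma\zeta)$ is unramified. Otherwise its different has absolute value at most $p^{-1/2}$. Homogenize $F$ in degree $2$, and pass to an affine chart in which $(1:\sigma\zeta)$ has coordinates $\zeta^*$ in the ring of integers $\OO$ of this field. By Euler's identity, the Jacobian determinant $J^*$ in that chart satisfies $|J^*|=|J(\sigma\zeta)|N_\sigma^{1-n}$. Hence $\lambda_\sigma\ge1/|J^*|$.

It remains to recall why $J^*$ lies in the different. Write the equations in the chart as $f_i^*$, with $f_i^*(X)-f_i^*(X')=\sum_ja_{ij}(X,X')(X_j-X_j')$. The element $\det(a_{ij})(\zeta^*\otimes1,1\otimes\zeta^*)$ of $\OO\otimes_{\Z_p}\OO$ is killed by every $\zeta_j^*\otimes1-1\otimes\zeta_j^*$, and multiplication maps it to $J^*$. So it equals $\sum_ab_a\otimes J^*b_a^\vee$, where $(b_a)$ is a $\Z_p$-basis of $\OO$ and $(b_a^\vee)$ is its dual for the trace. Thus all $J^*b_a^\vee$ lie in $\OO$, as required.
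\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an integer $B'>4B$ with $B'=O(B)$. For $\Delta=2,4,8,\ldots$, run the algorithm of Theorem~\ref{modp} modulo each of the first $B'$ primes exceeding $(n\Delta)^{c_0}$. Stop at the first $\Delta$ for which no run reports excess degree. This happens with $\Delta\le2\delta^*(F)$, and all primes used are of polynomial magnitude.

Let $\zeta$ be a smooth zero with $ht(\zeta)\le H$. By Lemma~\ref{primes}, at one of the final primes at least half of its embeddings are good. By uniqueness in Hensel's Lemma, distinct good embeddings give distinct smooth zeros modulo $p$. Hence $d:=[\Q(\zeta):\Q]\le2\Delta$, and a conjugate of $\zeta$ is the Hensel lift of a point we have computed.

It remains to recognize this lift by lattice reduction \cite{LLL}, as in \cite{CHMP}. Some form $u=\sum_jt^jX_j$ with $1\le t\le4n\Delta^2$ separates the conjugates of $\zeta$. Put $\theta:=u(\zeta)$. Each of the lists
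$$(1,\theta,\ldots,\theta^d),\qquad(\zeta_j,1,\theta,\ldots,\theta^{d-1})\quad(1\le j\le n)$$
satisfies an integer linear relation, unique up to scaling. Its bit length is polynomial in $n$, $\Delta$ and $H$.

Compute the lattice of integer relations modulo $p^N$. The first vector of a reduced basis has polynomially bounded bit length, independently of $N$. By Liouville's inequality, a nonzero $\beta\in\Q(\zeta)$ satisfies $|\beta|_p\ge\exp(-2\Delta\,ht(\beta))$. So, for a suitable polynomially bounded $N$, that first vector is an exact relation. These relations give $\chi$, $\rho$ and the $v_j$.

We do this for all computed points, all $t$, and all $d\le2\Delta$, discarding candidates which exceed the length bound. We keep a candidate if $\chi$ is irreducible and, modulo $\chi$, we have
$$F(v/\rho)=0,\qquad u(v/\rho)=T,\qquad J(v/\rho)\neq0.$$
Every candidate kept is a Kronecker solution of a conjugacy class of smooth zeros. Every class of height at most $H$ occurs, possibly more than once.

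Finally, let $\zeta$ be a point of a class which has been kept. Its Kronecker solution has polynomial bit length, so $\log\|\zeta\|$ and $-\log|J(\zeta)|$ are polynomially bounded above. The same then holds for the logarithm of Smale's invariant $\gamma=\frac12\|DF(\zeta)^{-1}D^2F\|$. By the $\gamma$-Theorem \cite{BCSS}, every $z$ with $\gamma\|z-\zeta\|\le(3-\sqrt7)/2$ is an approximate zero associated with $\zeta$. We obtain such a $z\in\Q[i]^n$ in deterministic polynomial time by approximating the roots of $\chi$ to polynomially many bits and evaluating $v/\rho$.
\end{proof}

The probabilistic solver of \cite{GHMP} avoids any dependence on heights by encoding integers as straight-line programs. A deterministic counterpart would settle a central open problem.

\begin{proposition}[The role of the height]
Suppose that the existence of a smooth zero of $F$ can be decided deterministically in time polynomial in $n$, $h$ and $\delta^*(F)$. Then identity testing for arithmetic circuits over $\Z$ is in $\mathbf P$.
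\end{proposition}

\begin{proof}
Identity testing is polynomial-time equivalent to deciding whether a division-free straight-line program starting from $1$ computes the integer $0$ \cite{ABKM}. Write such a program as equations $X_1=1$ and $X_j=X_a\circ X_b$ for $1<j<n$, where $a,b<j$ and $\circ\in\{+,-,\times\}$. Add the equation $X_{n-1}X_n=1$. The resulting system has $\delta^*(F)=1$, and it has a smooth zero exactly when the program computes a nonzero integer.
\end{proof}

Like the theorem of \cite{CHMP}, our result concerns equations of degree at most $2$. We do not know whether it holds for equations of higher fixed degree. Rewriting them as quadrics may increase $\delta^*$ exponentially, and the proof of Theorem~\ref{witness} uses the linearity of the gradients.

\end{document}
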